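# Vector and Axial–Vector Ordering Patterns and the Sign of $L_{10}$ for Arbitrary Large–$N_c$ Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

For an arbitrary spectrum of narrow vector and axial–vector states, finite or infinite, we determine when the Weinberg sum rules and Witten's inequality can be satisfied, and we find the exact ranges of the leading chiral condensate and of $L_{10}$. When the leading condensate has dimension six, the parameter $S$ can be negative exactly when the spectrum contains a subsequence $A$–$V$–$A$, and it becomes independent of that condensate exactly when there is a subsequence $V$–$A$–$V$–$A$–$V$. If the states alternate infinitely often, then $f_\pi$, $L_{10}$ and all the condensates are independent, and the condensates may all vanish. We also find $S<0$ at leading order in $N_c$ in two vector–like gauge theories with positive measure: lattice QCD at strong coupling, and continuum QCD with a slowly varying coupling.

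## 1 Introduction

In 1997, Knecht and de Rafael [1] showed that the Weinberg sum rules [2] tie the ordering of the spin–one mesons of large–$N_c$ QCD to the local order parameters of chiral symmetry breaking. They kept a finite number of states and worked out all orderings of two and of three. With three states, a sufficiently large dimension–six condensate produces the ordering $A$–$V$–$A$, and eventually a negative value of the electroweak parameter $S$ [3]. They also found that $f_\pi\neq0$ forces some condensate to be non–zero, a converse of the Coleman–Witten theorem [4]. The aim of this note is to solve the ordering problem for every spectrum, without truncation, and to ask whether a gauge theory can produce the negative sign.

The object under study is the left–right correlator in the chiral limit, normalized as in [1]:

$$F(z)\equiv-Q^2\Pi_{LR}(Q^2)=f^2-s\,z+O(z^2),\qquad z=Q^2 . \tag{1}$$

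Here $f=f_\pi$, $s=-4L_{10}$, and the electroweak analogue of $4\pi s$ is $S$. Witten's inequality [5] states that $F(z)\ge0$ for all $z\ge0$. We obtain three results.

- Two integers, the lengths of the longest alternating subsequences of the spectrum, decide whether an ordering is allowed and which bounds it implies. All these bounds are given with optimal constants (Theorem 1).
- With infinitely many alternations, no correlation between ordering, $L_{10}$ and condensates survives. The converse Coleman–Witten statement then no longer follows from these constraints, even for linear Regge trajectories (Theorem 2).
- Positivity of the measure, confinement and large $N_c$ do not imply $S\ge0$. With the Wilson action and staggered quarks, the strong coupling expansion begins with $L_{10}=+1/(252\,g_0^2)$. In the continuum, a slowly varying coupling makes $S$ as negative as one likes while both Weinberg sum rules hold (Section 4).

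Work subsequent to [1] has examined further few–state systems and particular infinite towers [6, 7]. Golterman and Peris, also with Catà, showed by examples that the operator product expansion (OPE) says little about high excitations [8]; Theorem 2 is a general statement in the same spirit. Holographic models with no condensates and masses $M_n\propto n$ are known [9]. Negative $S$ has been obtained from pseudo–Goldstone loops [10], which are subleading in $N_c$, and in five–dimensional models [11]. Agashe, Csáki, Grojean and Reece [12] proved $S>0$ for a large class of the latter. They argued that $F$ should in general decrease monotonically, while noting that no proof is known.

The two theorems are exact. The examples of Section 4 use the strong coupling and chiral expansions in the customary way. None of them is both unitary and Poincaré invariant, and for large–$N_c$ theories with both properties the sign of $S$ remains open.

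## 2 Sum Rules and Alternating Chains

By a *spectrum* we mean a finite or infinite sequence of squared masses $0<X_1<X_2<\cdots$ without finite accumulation point, each labelled $V$ or $A$. The couplings are $x_i=+f_V^2>0$ for vector states and $x_i=-f_A^2<0$ for axial–vector states. Degenerate states are combined, and are omitted if they cancel. We assume only that $\sum_i|x_i|/X_i<\infty$, as asymptotic freedom guarantees, and write the subtracted dispersion relation

$$F(z)=f^2-s\,z+z^2\sum_i\frac{x_i}{X_i+z}\,. \tag{2}$$

Given the spectrum and $f^2>0$, a *solution of order* $k\ge1$ is a choice of $s$ and of couplings with the prescribed signs such that

$$F(z)\ge0\quad(z\ge0),\qquad \lim_{z\to\infty}z^kF(z)=C,\qquad 0<C<\infty. \tag{3}$$

Thus $C$ is the size of the first non–vanishing condensate, which has dimension $2k+2$. The standard case is $k=2$, where $C=-\phi^{(6)}$ in the notation of [1]. As in [1], we neglect logarithms in the OPE, except where stated.

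A *chain* $Y$ is a subsequence $Y_1<Y_2<\cdots$ of the spectrum whose labels alternate. It is a $V$–chain or an $A$–chain according to its first member. We set

$$\sigma_Y=\sum_j\frac1{Y_j},\qquad P_Y=\prod_jY_j,\qquad p_Y(t)=\prod_j\Big(1-\frac t{Y_j}\Big),\qquad G_Y(z)=\frac1{p_Y(-z)} .$$

Divide the spectrum into *blocks*, i.e. maximal runs of states with the same label. Let $v$ be the chain formed by the lightest state of each block, starting at the first vector block, and let $a$ be the analogous chain starting at the first axial block. Their lengths $\ell_V$ and $\ell_A$ are the largest possible lengths of a $V$–chain and of an $A$–chain. Either both are infinite, or they differ by one and the larger belongs to the label of $X_1$.

We shall use three properties.

- **The sum rules converge whenever $\ell_V<\infty$.** Suppose that $z^kF\to C$, where $C=0$ is allowed. Then the moments $\mu_n=\sum_ix_iX_i^n$ converge absolutely for $0\le n\le k+1$, and

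$$\mu_0=s,\qquad\mu_1=f^2,\qquad\mu_n=0\ \ (2\le n\le k),\qquad\mu_{k+1}=(-1)^{k+1}C. \tag{4}$$

  Indeed, only the last block can be infinite. By (2), its contribution $T(z)=\sum|x_i|/(X_i+z)$ has an expansion in powers of $1/z$ with remainder $o(z^{-k-2})$. Monotone convergence applied to $zT$ gives $\sum|x_i|<\infty$. The same argument applies to $\sum|x_i|-zT=\sum|x_i|X_i/(X_i+z)$, and so on up to $\sum|x_i|X_i^{k+1}$. Expanding (2) at large $z$ then gives (4).

- **The polynomials of $v$ and $a$ follow the signs of the couplings.** They change sign at the lower edges of the blocks, so that for finite $\ell_V$ and every $i$,

$$x_i\,p_v(X_i)\le0,\qquad x_i\,p_a(X_i)\ge0 . \tag{5}$$

- **Chains generate admissible couplings.** Call a function $\sum_ir_i/(X_i+z)$, with $\sum|r_i|<\infty$, *compatible* if each $r_i$ vanishes or has the sign prescribed for $x_i$. Such a function has the form (2), with $x_i=r_i/X_i^2$. The residues of $G_Y$ alternate in sign and the first is positive. Hence, for a finite chain of length greater than $n$, the function $(-z)^nG_Y$ is compatible if $Y$ is a $V$–chain, and $-(-z)^nG_Y$ is compatible if $Y$ is an $A$–chain.

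## 3 Solving the Ordering Problem

### 3a Bounds

We evaluate sums of the terms in (5) by means of (4). This use of polynomials with prescribed sign changes is the classical method of Chebyshev and Markov [13].

- If $\ell_V<k$, then $\sum x_iX_i\,p_v(X_i)=f^2>0$. This contradicts (5), so there is no solution.

- If $\ell_V=k$, the sums $\sum x_iX_i\,p_v(X_i)=f^2-C/P_v$ and $\sum x_i\,p_v(X_i)=s-f^2\sigma_v$ give

$$C\ge f^2P_v,\qquad s\le f^2\sigma_v . \tag{6}$$

- For a chain of length $k+1$ one has $\sum x_i\,p_Y(X_i)=s-f^2\sigma_Y+C/P_Y$. Therefore

$$s\le f^2\sigma_v-\frac C{P_v}\quad(\ell_V=k+1),\qquad\quad s\ge f^2\sigma_a-\frac C{P_a}\quad(\ell_A=k+1). \tag{7}$$

- If $\ell_A\le k\le\ell_V$, the spectrum starts with a vector and has $k$ or $k+1$ blocks. Let $w=(w_1,\dots,w_k)$ be the *upper* edges of the first $k$ blocks, with $w_k=\infty$ if that block is infinite. Then $x_i\,p_w(X_i)\ge0$, and the two sums used for (6) give

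$$C\le f^2P_w,\qquad s\ge f^2\sigma_w . \tag{8}$$

- If $\ell_V=k+2$, Witten's inequality at finite momentum is needed. We have

$$p_v(-z)F(z)-z^2\sum_i\frac{x_i\,p_v(X_i)}{X_i+z}=f^2+(f^2\sigma_v-s)\,z+\frac C{P_v}\,z^2 .$$

  To see this, note that by (2) the left side is a polynomial, since $X_i+z$ divides $p_v(-z)-p_v(X_i)$. Its first two coefficients are read off at $z=0$. After division by $z^2$ it tends to $C/P_v$ at infinity, by dominated convergence. By (3) and (5) this polynomial is non–negative for $z\ge0$, which requires

$$s\le f^2\sigma_v+2f\sqrt{C/P_v}\,. \tag{9}$$

### 3b Saturation of the Bounds

Assume now $\ell_V\ge k$, and take a $V$–chain $Y$ of length $k$. Give every state outside $Y$ a non–zero residue $r_i$ of the prescribed sign, with $\sum|r_i|X_i^{k-1}<\infty$. Choose residues on $Y$ so that the total moments $\sum r_iX_i^n$ vanish for $0\le n\le k-2$, which is possible by the Vandermonde determinant. For $H=\sum r_i/(X_i+z)$, the product $z^kH$ then has a finite limit, so $H/G_Y$ is bounded on $z\ge0$. For small $\delta>0$, the function $G_Y+\delta H$, rescaled to equal $f^2$ at the origin, is a solution $F_*$ of order $k$.

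Let $F$ be any compatible non–negative function with $F(0)=f^2$ and $z^kF\to C\ge0$. Then $(1-\delta)F+\delta F_*$ is a solution for $0<\delta\le1$. Hence the set of allowed pairs $(C,s)$, which is convex, has the pair belonging to $F$ in its closure. The following functions qualify.

| $F/f^2$ | chain $Y$ | $C/f^2$ | $s/f^2$ |
|---|---|---|---|
| $G_Y$ | $V$, length $k$ | $P_Y$ | $\sigma_Y$ |
| $G_Y$ | $V$, length $k+1$ | $0$ | $\sigma_Y$ |
| $(1-\lambda z)^2G_Y$, $\lambda$ real | $V$, length $k+2$ | $\lambda^2P_Y$ | $\sigma_Y+2\lambda$ |
| $(1-\lambda z)^2G_Y$, $\lambda$ real | $V$, length $k+3$ | $0$ | $\sigma_Y+2\lambda$ |
| $(1+\lambda z)G_Y$, $\lambda\ge1/Y_1$ | $A$, length $k+1$ | $\lambda P_Y$ | $\sigma_Y-\lambda$ |

The first line, with $Y=v$ or $Y\to w$, saturates (6) and (8). The second shows that $\inf C=0$ when $\ell_V>k$, and that $\sup s=f^2\sigma_v$ when $\ell_V=k+1$. The third saturates (9) and makes $s$ unbounded above. The fifth saturates the second inequality in (7), and makes both $C$ and $-s$ unbounded above.

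When $\ell_V\ge k+3$, the fourth line puts the whole axis $C=0$ in the closure. Since $C$ is also unbounded, convexity gives the whole half–plane $C>0$. Finally, if $Y$ is an $A$–chain of length $k+2$, adding a positive multiple of $zG_Y$ to a solution lowers $s$ by any amount at fixed $f$ and $C$.

We have proved the following.

**Theorem 1.** *Fix any spectrum, $f^2>0$ and $k\ge1$. Solutions of order $k$ exist if and only if $\ell_V\ge k$. In that case $C$ and $s$ fill intervals with the following end points.*

| | value | provided that | otherwise |
|---|---|---|---|
| $\inf C/f^2$ | $P_v$ | $\ell_V=k$ | $0$ |
| $\sup C/f^2$ | $P_w$ | $\ell_A\le k$ | $+\infty$ |
| $\inf s/f^2$ | $\sigma_w$ | $\ell_A\le k$ | $-\infty$ |
| $\sup s/f^2$ | $\sigma_v$ | $\ell_V\le k+1$ | $+\infty$ |

*In particular, $s<0$ is possible if and only if $\ell_A\ge k+1$. For $\ell_A=k+1$ it requires $C>f^2P_a\sigma_a$, and this threshold is optimal. For $\ell_A\ge k+2$ it is possible for every $C>0$. Every pair $(C,s)$ with $C>0$ occurs if and only if $\ell_V\ge k+3$.*

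For $k=2$ and three states, the table gives the four windows in $\phi^{(6)}$ found in [1], and the threshold becomes their critical value $f^2(X_1X_2+X_1X_3+X_2X_3)$.

Since (6) was derived for $C\ge0$, it also shows that $F$ cannot be $o(z^{-\ell_V})$. Thus *if $\ell_V$ is finite, $f\ne0$ forces a non–zero condensate of dimension at most $2\ell_V+2$, however many states there are.*

### 3c Infinitely Many Alternations

The finiteness of $\ell_V$ in the last statement cannot be dropped.

**Theorem 2.** *Let $\ell_V=\infty$. Let $F_0$ have the form (2), with couplings $x_i^0$ of the prescribed signs and any real subtraction constants, and suppose that it has an asymptotic expansion in $z^{-1},z^{-2},\dots$. Choose any $f^2>0$, any real $s$, and any real $c_1,c_2,\dots$ whose first non–zero member, if there is one, is positive. Then there are couplings $x_i$ with the same signs, and with $x_i-x_i^0=O(X_i^{-n})$ for every $n$, such that the function (2) is positive for $z\ge0$ and*

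$$F(z)\sim\sum_{n\ge1}c_nz^{-n}\qquad(z\to\infty).$$

We add compatible functions to $F_0$ in three steps. The first is a sign–preserving version of the moment constructions of Pólya and Boas [14]. We use units in which $X_1=1$, and only chains with $Y_{j+1}\ge2Y_j$. Such chains can start with either label, as high as we wish.

**(i) The condensates.** For a chain of length $n$, the function $E_n=\pm\prod_j(z+Y_j)^{-1}$ is compatible, with the sign fixed by the first label. Since $|Y_l-Y_j|\ge Y_j/2$ for $l\ne j$, its residues obey $|r_j|\le(2/Y_j)^{n-1}$, and so

$$\sum_j|r_j|\,Y_j^{\,n-2}\le n\,2^{n-1}/Y_1 .$$

Having chosen the terms with $m<n$, fix $b_n\ge0$ and the sign of $E_n$ so that $F_0+\sum_{m\le n}b_mE_m$ has coefficient $c_n$ at order $z^{-n}$. This choice does not depend on the position of the $n$th chain, which we place so high that $b_n\,n\,2^{n-1}/Y_1\le2^{-n}$.

All absolute moments of the residues of $\sum_nb_nE_n$ are then finite. Its asymptotic expansion is therefore given by these moments and can be computed term by term. Thus $F_1=F_0+\sum_nb_nE_n\sim\sum_nc_nz^{-n}$.

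**(ii) The low energy constants.** For an infinite chain, $G_Y$ is positive on $z\ge0$ and decreases faster than any power. Its residue at $-Y_j$ is $Y_j\prod_{l\ne j}(1-Y_j/Y_l)^{-1}$. The factors with $l>j$ have product at most $\prod_{m\ge1}(1-2^{-m})^{-1}$. Each factor with $l<j$ has modulus at most $\min(1,2Y_l/Y_j)$. The residues are therefore $O(Y_j^{-n})$ for every $n$, uniformly over truncations of the chain, and the partial fraction expansions of the truncated products pass to the limit.

Consequently $\pm G_Y$ and $\pm zG_Y$ are compatible for suitable first labels. Adding multiples of them, we obtain $F_2$ with $F_2(0)=f^2$, $F_2'(0)=-s$, and the same asymptotic expansion as $F_1$.

**(iii) Witten's inequality.** The negative part $\nu=\max(-F_2,0)$ is bounded and vanishes near $z=0$. By the condition on the $c_n$, it decreases faster than any power. Choose an infinite $V$–chain so sparse that $\nu(z)(1+z)^j\le1$ for $z\ge Y_j$.

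For $Y_j\le z<Y_{j+1}$ we have $1/G_Y\le e^2(1+z)^j$, and for $z<Y_1$ we have $1/G_Y\le e^2$. Hence $\nu/G_Y$ is bounded, and $\nu\le\lambda z^2G_Y$ for some $\lambda>0$. The function $F=F_2+2\lambda z^2G_Y$ has all the stated properties, which completes the proof.

Two consequences deserve mention.

- Take linear trajectories $M_V^2+n\Lambda^2$ and $M_A^2+n\Lambda^2$ with no masses in common, and $|x_i^0|X_i=\kappa\Lambda^2$, where $\kappa$ is the coefficient of the parton logarithm. With $\psi$ the digamma function,

$$F_0=\kappa(M_A^2-M_V^2)-\kappa z\left[\psi\Big(\frac{z+M_A^2}{\Lambda^2}\Big)-\psi\Big(\frac{z+M_V^2}{\Lambda^2}\Big)\right]$$

  satisfies the hypothesis. Choosing all $c_n=0$ gives a Regge spectrum with $f\neq0$, the correct parton logarithm in each channel, Witten's inequality, and no local order parameter in $\Pi_{LR}$. As in [1], we impose nothing on the power corrections to $V+A$.

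- Steps (ii) and (iii) apply to any $F_0$ which is non–negative at large $z$. So $f$ and $s$ can also be reset freely without changing an OPE that contains logarithms.

## 4 Gauge Theories with Positive $L_{10}$

So far, positivity of the gauge field measure has entered only through Witten's inequality. One might hope that a finer use of it would exclude $s<0$. The following examples show that it does not.

At large $N_c$ only one quark loop contributes. We may therefore couple a single flavour to Euclidean vector and axial sources $V_1(x_4)$ and $A_1(x_4)$ of frequency $Q$. The quadratic part of the effective action $W$ per unit volume defines $F$ by

$$W/{\rm Vol}=K_V\,\overline{V_1^2}+K_A\,\overline{A_1^2},\qquad F=K_A-K_V, \tag{10}$$

where the bar is a time average. This is the correlator at zero spatial momentum. In a Lorentz invariant theory it coincides with (1).

### 4a Lattice QCD at Strong Coupling

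Consider the Wilson weight $\exp[N_c\beta\sum_p({\rm tr}\,U_p+{\rm c.c.})]$, with $\beta=1/(g_0^2N_c)$, and staggered quarks on the unit hypercubic lattice. This theory is reflection positive, and at strong coupling it confines and breaks its exact chiral symmetry [15]. Its conserved currents provide a lattice definition of $S$ [16]. Chiral Lagrangian couplings were computed at $\beta=0$, on a different lattice, in [17]. The effect we need first appears at order $\beta$.

We have $W=-\langle\log\det(m+D)\rangle$, where $D_{x,x+\hat\mu}=\eta_\mu(x)U_\mu(x)=-D_{x+\hat\mu,x}^\dagger$ in the absence of sources. The sources multiply $D_{xy}$ by $e^{i(V_{xy}+\theta_{xy})}$. Here $V_{xy}$ and $A_{xy}$ are antisymmetric link fields, $\epsilon(x)=(-1)^{x_1+\cdots+x_4}$, and

$$\theta_{xy}=\epsilon(x)A_{xy}=\theta_{yx},\qquad D_{xy}D_{yx}=-e^{2i\theta_{xy}} .$$

Witten's inequality holds for each gauge field. If $M$ is the even–odd block of $D$ and $\delta M$ its variation with the source, the term in $\log\det$ which mixes $V+A$ with $V-A$ is

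$$m^2\,{\rm Tr}\big[\delta M\,(m^2+M^\dagger M)^{-1}\,\delta M^\dagger\,(m^2+MM^\dagger)^{-1}\big]\ge0 .$$

We expand $\log\det$ in closed paths at large $m$, sum the paths, and continue analytically to $m>0$. For independent Haar matrices, the large–$N_c$ covariance of the traces of two non–trivial cyclically reduced words is the number of cyclic rotations carrying one into the inverse of the other [18]. To first order in $\beta$, the normalized Wilson loop of a path is therefore $1$ if removal of backtracks reduces it to a point, $\beta$ if it reduces to one plaquette, and $0$ otherwise.

Both classes of paths are summed by Green functions on the covering tree of the lattice [15, 19]. Let $g_{xy}$ be the Green function at $y$ when the branch through its neighbour $x$ is removed. It obeys

$$g_{xy}^{-1}=m+\sum_{y'\sim y,\;y'\ne x}e^{2i\theta_{yy'}}\,g_{yy'} . \tag{11}$$

The contributions of orders $\beta^0$ and $\beta^1$ are given by

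$$\frac{\partial W_0}{\partial\theta_{xy}}=-2iN_c\,\frac{u_{xy}}{1+u_{xy}},\qquad u_{xy}=e^{2i\theta_{xy}}g_{xy}\,g_{yx}, \tag{12}$$

$$W_1=-N_c\beta\sum_{{\rm oriented}\ p}\ \prod_{(xy)\in p}e^{i(V_{xy}+\theta_{xy})}g_{xy}\,. \tag{13}$$

Equation (12) follows by inverting the $2\times2$ matrix left on a link after all other branches are eliminated. The term $W_0$ does not depend on $V$.

For (13), eliminate the trees attached to the four corners of $p$. By (11), the remaining operator factorizes as $(1+D_+\hat g)\,\hat g^{-1}(1+\hat gD_-)$. Here $D_\pm$ are the forward and backward hops around $p$, and $\hat g$ is diagonal, with entry $g_{xy}$ at the corner $y$ which follows $x$. The term of winding number one in the logarithm of its determinant is $-\prod D_{xy}g_{xy}$. The staggered phases supply another minus sign.

Without sources, $g_{xy}=g$ with $g^{-1}=m+7g$. In the chiral limit $g^2=1/7$, and the condensate has the non–zero magnitude $N_c/(8g)$.

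Our sources satisfy $\sum_{y'\sim y}\theta_{yy'}=0$ at every site. Inserting $g_{xy}=g\,e^{ic\theta_{xy}}$ in (11) then gives, at first order, $c=g^2(2+c)$. The axial phase on each link is thus multiplied by

$$g_A=1+c=\frac{1+g^2}{1-g^2}\ \longrightarrow\ \frac43\qquad(m\to0). \tag{14}$$

The second order correction to $\log g_{xy}$ enters (13) only through its sum over all oriented links. Summing the second order terms of (11) shows that $1+7g^2$ times this sum is a multiple of $\sum\theta_{xy}^2$. It therefore adds to $K_A$ a constant of order $\beta$, independent of $Q$ and finite at $m=0$.

The first order phases cancel around all plaquettes except those in the $(1,4)$ plane. There they add up to $\pm\Delta V_1+g_A\,\epsilon(x)\,\Delta A_1$ for the two orientations, where $\Delta$ is the difference between the two time slices. Expanding (12) and (13), and writing $\hat Q^2=4\sin^2(Q/2)$, we find

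$$K_V=N_c\beta g^4\hat Q^2,\qquad K_A=N_c\Big[\frac{2g^2}{1-g^4}+O(\beta)\Big]+N_c\beta g^4g_A^2\,\hat Q^2 ,$$

where the bracket does not depend on $Q$. Since $g_A>1$, the slope of $F$ is positive for every $m$. Taking the chiral limit order by order in $\beta$, we have $g^4(g_A^2-1)=1/63$, and we conclude that

$$f^2=N_c\Big[\frac7{24}+O(\beta)\Big],\qquad L_{10}=N_c\Big[\frac{\beta}{252}+O(\beta^2)\Big]>0 \tag{15}$$

for each staggered flavour. This is an effect at the scale of the lattice spacing, and it does not predict the continuum value. It does show that *$S\ge0$ cannot follow from an inequality which, like Witten's, holds at every value of the lattice coupling.*

### 4b Continuum QCD in Slowly Varying Backgrounds

Now take continuum large–$N_c$ QCD, assuming as usual that it confines and breaks chiral symmetry, with low energy constants $f_0$ and $s_0$. Let the gauge coupling depend on position, so that the local scale is $\Lambda^2(x)=\Lambda^2[1+h(x)]$. We also allow a magnetic field $B_1(x_2)$ in the $U(1)$ factor of a $U(N_c)$ colour group.

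The quarks remain minimally coupled to a real gauge field, so the measure is positive and Witten's inequality holds. The backgrounds are chiral singlets, so the OPE of $\Pi_{LR}$ still starts with four–quark operators and both Weinberg sum rules hold. For static backgrounds the Hamiltonian is Hermitian and time independent.

At long wavelengths and large $N_c$, $W$ is the stationary value, with respect to the Goldstone field $\varphi$, of

$$\int d^4x\,\Big\{f_0^2(1+h)(A_\mu-\partial_\mu\varphi)^2+i\,\frac{N_c}{2\pi^2}\,\varphi\,B_1\,\partial_4V_1\Big\}. \tag{16}$$

The factor $1+h$ follows from dimensional analysis. The second term is fixed by the axial anomaly; its dielectric effect in a uniform field was studied in [20].

Choose numbers $0<q_1<\cdots<q_n$, label each of them $V$ or $A$ at will, and set $k_j=\varepsilon q_j$. With real amplitudes $\alpha_j$, take

$$h=\sqrt2\,\varepsilon\sum_{j\in A}\alpha_j\cos k_jx_1,\qquad B_1=\sqrt2\,\varepsilon\,\frac{4\pi^2f_0^2}{N_c}\sum_{j\in V}\alpha_j\cos k_jx_2 .$$

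At order $\varepsilon^2$ the Fourier modes decouple. The axial source drives the mode $\sin k_jx_1$, which adds $-\varepsilon^2f_0^2\alpha_j^2k_j^2/(z+k_j^2)$ to $K_A$. The vector source drives $\cos k_jx_2$, which adds $\varepsilon^2f_0^2\alpha_j^2z/(z+k_j^2)$ to $K_V$. Therefore

$$F(z)=F_{\rm QCD}(z)+\varepsilon^2f_0^2\Big(\sum_{j\in A}-\sum_{j\in V}\Big)\frac{\alpha_j^2\,z}{z+k_j^2}+\cdots . \tag{17}$$

The omitted terms are of two kinds. Some are $O(\varepsilon^2)$ and vary only on the scale $z\sim M_\rho^2$. The others are $O(\varepsilon^3)$ and vary on the scale $z\sim k_j^2$. Neither kind contributes to the slope as $\varepsilon\to0$, and in that limit

$$f\to f_0,\qquad s\to s_0+f_0^2\Big(\sum_{j\in V}-\sum_{j\in A}\Big)\frac{\alpha_j^2}{q_j^2}\,. \tag{18}$$

The poles in (17) are standing pion waves, with exactly the form and signs of narrow axial–vector and vector states. Thus *every finite ordering occurs, at order $\varepsilon^2$, below the ordinary mesons, and $s$ takes every real value.* A single cosine in $h$, with no magnetic field, is enough for $s<0$. It places an axial state below the $\rho$ and the $a_1$, and so supplies the chain $A$–$V$–$A$ that Theorem 1 requires.

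Euclidean invariance can be restored by averaging. Set $B_1=0$ and $h(x)=\varepsilon\,h_1(\varepsilon x)$. Let $h_1$ be a smooth, bounded, homogeneous and isotropic random field in four dimensions, with zero mean, finite correlation range and power spectrum $\mathcal P(q)$. The average of the normalized gauge field measures over $h_1$ is positive and Euclidean invariant. For a transverse source with polarization $e$, (16) gives

$$\delta F=-\varepsilon^2f_0^2\int\frac{d^4q}{(2\pi)^4}\,\mathcal P(q)\,\frac{(e\cdot q)^2}{(q+Q/\varepsilon)^2}\,.$$

The angular average of the last factor is $\frac14-Q^2/(12\varepsilon^2q^2)$ for $|Q|<\varepsilon|q|$. The remaining region contributes $O(Q^4)$. Hence

$$s\to s_0-\frac{f_0^2}{12}\int\frac{d^4q}{(2\pi)^4}\,\frac{\mathcal P(q)}{q^2}\,, \tag{19}$$

which is negative once the correlation length of $h_1$ is large enough. The averaged measure need not be reflection positive. The mechanism is a classical counterpart of the negative contribution to $S$ from a scalar–Goldstone loop [21].

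## 5 Phenomenological Implications

### 5a The QCD Spectrum

Ordered by central mass, the $\rho(770)$, $a_1(1260)$, $\rho(1450)$, $a_1(1640)$ and $\rho(1700)$ form a $V$–chain of length five [22]. If this ordering persists in the chiral and large–$N_c$ limits, Theorem 1 with $k=2$ allows every pair $\phi^{(6)}<0$ and $L_{10}$. The success of two–state estimates then reflects the size of the excited state couplings. That is dynamical information beyond the masses, the sum rules and Witten's inequality.

### 5b Vanishing Condensates

If the first condensate has dimension ten, as in the scenario with $\langle\bar\psi\psi\rangle=0$ discussed in [1], the spectrum is admissible exactly when it contains a subsequence $V$–$A$–$V$–$A$. With infinitely many alternations, Theorem 2 allows all the condensates to vanish. A general converse of the Coleman–Witten theorem therefore needs further input, such as the inequalities involving pseudoscalar correlators used in [23].

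### 5c Electroweak Symmetry Breaking

For $k=2$, a negative $S$ requires a vector state lying between two axial–vector states. Without such a subsequence,

$$S\ge4\pi f^2\Big(\frac1{w_1}+\frac1{w_2}\Big)$$

for any number of resonances. This bound uses only the two Weinberg sum rules, so it is unaffected by logarithms in the dimension–six term.

With three states, negative $S$ needs both an axial lowest state and a large condensate. With four, neither is necessary. For squared masses $Y=(1,2,3,4)$:

- $F=f^2(1+2z)^2G_Y$ has the ordinary ordering $V$–$A$–$V$–$A$, and $s=-\frac{23}{12}f^2$.
- $F=f^2(1+3z)G_Y$ has the ordering $A$–$V$–$A$–$V$, no dimension–six condensate, and $s=-\frac{11}{12}f^2$.

Finally, Section 4 shows that positivity of the measure does not imply $S\ge0$ when combined with unitarity alone, or with Euclidean invariance alone. A proof of $S\ge0$ for vector–like theories, if there is one, has to use more than either combination.
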